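# Exact interconversion of noisy channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** At what rate can one discrete memoryless channel simulate another with zero error? Cubitt, Leung, Matthews and Winter answered this under non-signalling assistance when one of the channels is noiseless. We give a single-letter formula for every pair of channels, allowing sublinear side communication. The side communication is unnecessary whenever the resource has positive non-signalling zero-error capacity. The formula involves a new family of additive capacities, and the known bound from Rényi capacities can be off by an unbounded factor. With shared randomness and feedback instead, we show that the Rényi bound is exact. Both achievability proofs rest on Fritz's Vergleichsstellensatz with derivations.

## 1. The problem and the results

Alphabets are finite and logarithms are binary. Let $W:\mathcal X\to\mathcal Y$ and $V:\mathcal A\to\mathcal B$ be channels, with rows $W_x$ and $V_a$. Let $\mathrm{id}_N$ be the noiseless channel on $N$ symbols.

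**Non-signalling (NS) simulation.** Write $W\succeq V$ if
$$V(b|a)=\sum_{x,y}\Pi(x,b|a,y)\,W(y|x)$$
for a conditional distribution $\Pi$, called a *box*, whose marginals have the form
$$\sum_b\Pi(x,b|a,y)=p(x|a),\qquad \sum_x\Pi(x,b|a,y)=T(b|y).$$
This relation is transitive, respects tensor products, and includes simulation with shared randomness.

**Feedback (FB) simulation.** The parties share unlimited randomness. They use their channels in a fixed order, and the sender sees each output immediately. The sender holds the whole target input from the start, and the receiver produces the output at the end.

In either model, $R\ge0$ is *achievable* if $n$ uses of $W$ and $o(n)$ noiseless bits simulate $V^{\otimes\lfloor Rn\rfloor}$ exactly. Let $R_{\rm NS}$ and $R_{\rm FB}$ be the suprema of the achievable rates.

For $\alpha\in[0,\infty)\setminus\{1\}$, the Rényi divergence, Augustin information and Rényi capacity are
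$$D_\alpha(p\|q)=\frac1{\alpha-1}\log\sum_{y:\,p(y)>0}p(y)^\alpha q(y)^{1-\alpha},$$
$$I_\alpha(P,W)=\min_Q\sum_xP(x)D_\alpha(W_x\|Q),\qquad C_\alpha(W)=\max_P I_\alpha(P,W).$$
The values at $\alpha=1,\infty$ are defined by limits.

### Previous results

- Shannon [1] showed that the zero-error capacity with feedback is $C_0(W)$ if two rows of $W$ have disjoint supports.
- Cubitt, Leung, Matthews and Winter [2] formulated exact assisted simulation of one channel by another, and solved the two extreme NS cases. The zero-error capacity is $C_0(W)$, and the noiseless cost of simulating $V$ is $C_\infty(V)$. Duan and Winter [3] studied these two cases for quantum channels, explicitly leaving the general problem aside.
- Haddadpour et al. [4] used Rényi capacities as obstructions to unassisted exact simulation. They solved the erasure-to-binary-symmetric case without shared randomness.
- Oufkir, Yao and Berta [5] found the strong converse exponent of interconversion. Their work implies that each $C_\alpha$ is NS-monotone; see also Shariat, Hoogsteder-Riera and Tomamichel [6].
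- Oufkir and Berta [7] found the second-order NS rate at fixed positive error. They also reduced conversion between two additive-noise channels to comparison of binary experiments, where the large-sample theorem of [8] applies.

To my knowledge, the best general bounds on the exact rate were therefore
$$\frac{C_0(W)}{C_\infty(V)}\ \le\ R_{\rm NS}\ \le\ \inf_{\alpha\in[0,\infty]}\frac{C_\alpha(W)}{C_\alpha(V)}.$$
Throughout, a ratio with denominator zero is $+\infty$.

### New results

Call a finitely supported probability measure $\mu$ on $[0,\infty)\setminus\{1\}$ **admissible** if one of the following holds:

- **(I)** $\mu$ is supported in $[0,1)$.
- **(II)** $\mu$ has exactly one atom in $(1,\infty)$, and $\sum_\alpha \mu(\alpha)/(1-\alpha)\le0$.

Define
$$C_\mu(W)=\max_P\sum_\alpha\mu(\alpha)\,I_\alpha(P,W).$$
Here one input distribution must serve several orders at once.

**Theorem 1.** For all $W$ and $V$, a rate $R$ is NS-achievable if and only if $R\,C_\mu(V)\le C_\mu(W)$ for all admissible $\mu$. Thus
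$$R_{\rm NS}=\inf_{\mu\text{ admissible}}\frac{C_\mu(W)}{C_\mu(V)}.$$
If $C_0(W)>0$, the supremum of achievable rates is the same without any noiseless bits.

**Theorem 2.** For all $W$ and $V$,
$$R_{\rm FB}=\inf_{\alpha\in[0,\infty]}\frac{C_\alpha(W)}{C_\alpha(V)}.$$
If two rows of $W$ have disjoint supports, the supremum of achievable rates is the same without any noiseless bits.

Point masses are admissible, so $R_{\rm NS}\le R_{\rm FB}$. Equality holds if one $P$ maximizes $I_\alpha(P,W)$ for all $\alpha$, as for input-symmetric $W$, because then $C_\mu(W)=\sum\mu(\alpha)C_\alpha(W)$. The two rates also agree for noiseless targets, as observed in [2]. In general they are far apart.

**Theorem 3.**

(a) The ratio $R_{\rm FB}/R_{\rm NS}$ is unbounded, even among resources having two rows with disjoint supports.

(b) Theorem 1 becomes false if one keeps only point masses and measures of type (I).

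**Corollary 4.** Let $F$ be a real function on channels that is NS-monotone, is additive under $\otimes$, and satisfies $F(\mathrm{id}_2)=1$. Then $F$ lies in the closed convex hull of the admissible $C_\mu$, in the topology of pointwise convergence.

**Scope.** If side communication is forbidden altogether, Theorem 1 determines the NS rate unless $C_0(W)=C_0(V)=0$. I do not determine it in that remaining case, where it can differ. For example, without side communication a strictly positive $W$ can only simulate channels whose rows all have the same support.

**Method.** Fritz [9] compares high powers in a preordered semiring in which only elements of equal mass are comparable. The comparison is decided by real homomorphisms, tropical homomorphisms and derivations. We replace blocks of channel uses by lotteries that pay out noiseless bits, and adjoin a variable representing the right to choose a lottery. Fritz's theorem then produces an adaptive strategy, with Shannon capacity entering as the derivation. Without feedback the choice must be made in advance, and this leads to the capacities $C_\mu$.

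## 2. Preliminaries and converses

The divergence $D_\alpha$ is additive, satisfies data processing, and is convex in its second argument [10].

Let $\mathcal J$ be the compact set of joint laws $\tau$ supported on $\{(x,y):W(y|x)>0\}$. The mutual information $I(\tau)$ and the relative entropy $\Delta(\tau)=D(\tau\|\tau_X\times W)$ are continuous on $\mathcal J$. With $\rho=1-1/\alpha$, the standard variational formulas [11, 12] are
$$\rho\, I_\alpha(P,W)=\max_{\tau\in\mathcal J,\ \tau_X=P}\,[\rho I(\tau)-\Delta(\tau)]\quad(\alpha\ne0,1),\qquad I_0(P,W)=\min_{\tau\in\mathcal J,\ \tau_X=P}I(\tau).\tag{1}$$
They show that $I_\alpha(P,W)$ is separately continuous in $P$ and in $\alpha\in[0,\infty]$. It is nondecreasing in $\alpha$, and hence jointly continuous. By definition it is concave in $P$.

The minimax theorem gives
$$C_\mu(W)=\inf_{(Q_\alpha)}\max_x\sum_\alpha\mu(\alpha)D_\alpha(W_x\|Q_\alpha),\tag{2}$$
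where the $Q_\alpha$ may be taken to have full support.

**Proposition 5.** For admissible $\mu$, the function $C_\mu$ is additive and NS-monotone, and $C_\mu(\mathrm{id}_N)=\log N$.

*Proof.* Normalization follows from $I_\alpha(P,\mathrm{id}_N)=H(P)$. Taking product references in (2) gives subadditivity.

For superadditivity, use a product input distribution in (1). If $\alpha>1$, take $\tau$ to be a product. If $\alpha<1$, note that any $\tau$ with independent inputs satisfies $I(\tau)\ge I(\tau_1)+I(\tau_2)$ and $\Delta(\tau)\ge\Delta(\tau_1)+\Delta(\tau_2)$.

Now let $\Pi$ witness $W\succeq V$. Fix full-support references $Q_\alpha$ and an input $a$. Put $p=p(\cdot|a)$ and $d_\alpha(x)=D_\alpha(W_x\|Q_\alpha)$. As in [5], the stochastic map $\Pi(x,b|a,y)/p(x)$ from $(x,y)$ to $b$ sends $p\times W$ to $V_a$ and sends $p\times Q_\alpha$ to $TQ_\alpha$. Hence
$$D_\alpha(V_a\|TQ_\alpha)\le \Lambda_\alpha:=\frac1{\alpha-1}\log \mathbb E_p\,2^{(\alpha-1)d_\alpha}.$$

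For $\alpha<1$ and every $\tilde p\ll p$, the Gibbs variational inequality gives
$$\Lambda_\alpha\le \mathbb E_{\tilde p}\,d_\alpha+\frac{D(\tilde p\|p)}{1-\alpha}.\tag{3}$$
In case (I), take $\tilde p=p$. In case (II), let $\beta$ be the atom above $1$ and take $\tilde p\propto p\,2^{(\beta-1)d_\beta}$. Then (3) also holds at $\alpha=\beta$, with equality.

In both cases, summing (3) against $\mu$ gives
$$\sum_\alpha\mu(\alpha)D_\alpha(V_a\|TQ_\alpha)\le\max_x\sum_\alpha\mu(\alpha)d_\alpha(x).$$
Since $TQ_\alpha$ does not depend on $a$, formula (2) gives $C_\mu(V)\le C_\mu(W)$. ∎

If $W^{\otimes n}\otimes\mathrm{id}_2^{\otimes\ell}\succeq V^{\otimes m}$, it follows that $mC_\mu(V)\le nC_\mu(W)+\ell$. This proves the converse in Theorem 1.

For the converse in Theorem 2, absorb all randomness into the shared randomness. Fix $\alpha\in(0,\infty)\setminus\{1\}$ and a full-support $Q$. Compare the receiver's view on input $a$ with a reference view having the same shared randomness, independent $Q$-distributed channel outputs, and $\ell$ independent uniform bits.

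Summing over the outputs from last to first bounds the divergence between these views by $n\max_xD_\alpha(W_x\|Q)+\ell$. The reference view does not depend on $a$. Data processing, (2) and additivity now give $mC_\alpha(V)\le nC_\alpha(W)+\ell$. The other orders follow by continuity.

## 3. A comparison theorem for lotteries

A *lottery* is a polynomial $f=\sum_jf[j]Z^j\in\mathbb R_+[Z]$ with $f(1)=1$. It represents a random integer $J\ge0$, and products represent independent sums. Put
$$\kappa_\rho(f)=\rho^{-1}\log f(2^\rho).$$
At $\rho=-\infty,0,\infty$ this is the minimum, mean and maximum of $J$, respectively. It is nonnegative and additive under products. It is continuous and nondecreasing in $\rho$. Write
$$K_\alpha=\kappa_{1-1/\alpha}\quad(0\le\alpha\le\infty),\qquad \gamma_r=1-2^{-r}+2^{-r}Z^r.$$

We use the following case of [9, Theorem 8.6]. Here $\mathbb{TR}_+=(\mathbb R_+,\max,\cdot)$, and "op" reverses the order.

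**Vergleichsstellensatz (Fritz).** Let $S$ be a preordered commutative $\mathbb R_+$-semialgebra with a surjective homomorphism $\|\cdot\|:S\to\mathbb R_+$ having trivial kernel. Assume that:

- comparable elements have equal norm;
- elements of equal norm are joined by a finite zigzag of inequalities;
- there is $u\ge1$ such that, for all nonzero $s\le s'$, some $m$ satisfies $s'\le u^ms$.

Let $\|x\|=\|y\|>0$, and suppose that:

1. $\phi(x)\le\phi(y)$ for every monotone homomorphism $\phi$ with trivial kernel into $\mathbb R_+$, $\mathbb R_+^{\rm op}$, $\mathbb{TR}_+$ or $\mathbb{TR}_+^{\rm op}$;
2. $\partial x\le\partial y$ for every monotone $\mathbb R_+$-linear map $\partial:S\to\mathbb R$ with $\partial u=1$ and $\partial(ss')=\|s\|\partial s'+\|s'\|\partial s$.

Then for every $\varepsilon>0$, we have $x^t\le u^{\lfloor\varepsilon t\rfloor}y^t$ for all large $t$.

**Proposition 6.** Let $g,f_1,\dots,f_N$ be lotteries with
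$$K_\alpha(g)\le\max_iK_\alpha(f_i)\qquad\text{for all }\alpha\in[0,\infty].$$
Then there is $r$ such that the following holds for all large $t$. Some randomized adaptive strategy, making $t$ successive draws from the lotteries $Z^2\gamma_rf_i$, has a total that stochastically dominates $g^t$.

For $N=1$, this is a comparison of random walks of the kind proved in [8, 13].

*Proof.* Choose $\delta>0$ with $\kappa_{1+\delta}(g)\le\kappa_1(g)+1$. Choose $r\ge1$ with $r\delta/(1+\delta)\ge\deg g$, and put $e_i=Z\gamma_rf_i$. Then
$$\kappa_\rho(g)\le\max_i\kappa_\rho(e_i)\qquad\text{for all }\rho\in[-\infty,\infty].\tag{4}$$
For $\rho\le1$ this follows from the hypothesis. For $1\le\rho\le1+\delta$ the factor $Z$ suffices. For larger $\rho$, use $\kappa_\rho(\gamma_r)\ge r(1-1/\rho)$.

*The semiring.* Let $d=\max_i\deg e_i$. Give $S=\mathbb R_+[Z,M]$ the semiring preorder generated by
$$1\le Z,\qquad e_i\le M\quad(1\le i\le N),\qquad M\le Z^d.$$
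Explicitly, this is the transitive closure of the steps $s+cl\le s+cl'$, where $s,c\in S$ and $l\le l'$ is a generating relation.

Put $\|s\|=s(1,1)$. Each step preserves the norm, and every $s$ satisfies $\|s\|\le s\le\|s\|Z^m$ for some $m$. So the structural hypotheses hold with $u=Z$.

*The spectrum.* We evaluate each test map on a lottery $f$.

- A real homomorphism fixes scalars. It sends $Z$ to $2^\rho$ and $f$ to $2^{\rho\kappa_\rho(f)}$. Here $\rho\ge0$ for $\mathbb R_+$, and $\rho\le0$ for $\mathbb R_+^{\rm op}$.
- On positive scalars, a tropical homomorphism is numerically nondecreasing and equals $1$ on the rationals, so it is identically $1$. Put $z=\phi(Z)$. For $\mathbb{TR}_+$ we get $z\ge1$ and $\phi(f)=z^{\kappa_\infty(f)}$. For $\mathbb{TR}_+^{\rm op}$ we get $z\le1$ and $\phi(f)=z^{\kappa_{-\infty}(f)}$.
- A normalized linear derivation sends $f$ to $\kappa_0(f)$.

In each case, (4) shows that the value at $g$ is at most the value at some $e_i$, in the order of the codomain. By monotonicity it is at most the value at $M$. The Vergleichsstellensatz with $\varepsilon=1$ gives
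$$g^t\le Z^tM^t\qquad\text{for all large }t.\tag{5}$$

*The strategy.* For a nondecreasing function $\psi:\mathbb N\to\mathbb R$, define
$$\psi_0=\psi,\qquad\psi_{a+1}(b)=\max_i\sum_je_i[j]\,\psi_a(b+j).$$
Each $\psi_a$ is nondecreasing. Hence the linear functional $M^aZ^b\mapsto\psi_a(b)$ respects every generating relation multiplied by a monomial, and so is monotone on $S$.

Applying it to (5) gives $\mathbb E_{g^t}\psi\le\psi_t(t)$. By backward induction, $\psi_t(t)$ is the largest expectation of $\psi(\text{total})$ over deterministic strategies making $t$ draws from the lotteries $Ze_i$.

There are finitely many such strategies. Let $\psi$ range over convex combinations of the indicators $\mathbf 1[\,\cdot\ge j]$, for $0\le j\le t\deg g$. The minimax theorem gives one randomized strategy that dominates $g^t$ at every threshold. ∎

## 4. From channels to lotteries

We use standard estimates from the method of types [14]. Let $\mathcal T_P$ be the set of words of length $k$ and type $P$. Let $\tau$ be a joint type. Fix a word having one of its marginal types, and draw a uniform word having the other. The pair has type $\tau$ with probability
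$$q_\tau=2^{-kI(\tau)+O(\log k)}.\tag{6}$$

Send $x\in\mathcal T_P$ through $W^{\otimes k}$. The law of the resulting joint type $\tau$ depends only on $P$. Let $\lambda_P^W$ be the lottery given by $\lfloor kI(\tau)\rfloor$.

**Lemma 7.** Uniformly in $P$ and in $\alpha\in[0,\infty]$,
$$K_\alpha(\lambda^W_P)=kI_\alpha(P,W)+o(k).$$

*Proof.* There are polynomially many joint types in $\mathcal J$ with marginal $P$, and each has probability $2^{-k\Delta(\tau)+O(\log k)}$. Every law in $\mathcal J$ with marginal $P$ is within $O(1/k)$ of such a type. For fixed $\alpha\ne1$, the claim therefore follows from (1), uniformly in $P$.

Both $K_\alpha$ and $I_\alpha$ are nondecreasing in $\alpha$, and $I_\alpha(P,W)$ is jointly continuous on a compact set. Using fine finite grids that contain $0$ and $\infty$ gives uniformity in $\alpha$. ∎

The next lemma follows the type-based simulations of [2, 15].

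**Lemma 8.** There are integers $c_k=O(\log k)$ with the following property. Let $P$ be a type of length $k$ on $\mathcal A$, and put $g_P=Z^{c_k}\lambda^V_P$. Suppose both parties know a random integer $J$ that is independent of the input and stochastically dominates $g_P^t$. Then a $J$-bit message and fresh shared randomness simulate $V^{\otimes kt}$ exactly on inputs in $(\mathcal T_P)^t$.

*Proof.* Fix a joint type $\tau$ with input marginal $P$. Choose $\lceil(k\ln|\mathcal A|+1)/q_\tau\rceil$ independent uniform words of its output type. By a union bound, some outcome contains, for every $a\in\mathcal T_P$, a word $c(a)$ having joint type $\tau$ with $a$. By (6), an index into this collection takes at most $\lfloor kI(\tau)\rfloor+c_k$ bits.

Share a uniform permutation $\pi$ of the coordinates. The sender names $c(\pi a)$, and the receiver outputs $\pi^{-1}c(\pi a)$. The output law is invariant under the stabilizer of $a$. It is therefore uniform on the words having joint type $\tau$ with $a$. This is the law of $V^{\otimes k}(\cdot|a)$ conditioned on $\tau$.

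Take $t$ independent joint types with the correct law. Their total description length has law $g_P^t$, so they can be coupled with $J$ in such a way that this length never exceeds $J$. Given $J$, sample them from this coupling using shared randomness. Then send the $t$ indices, padded to $J$ bits. ∎

**Grouping.** Both achievability proofs use the following reduction. Fix $R>0$ and a large $k$, and put $k'=\lceil Rk\rceil$. Cut the $\lfloor Rn\rfloor$ target inputs into blocks of length $k'$. There are at most $n/k$ full blocks.

The sender announces the block types, using $O(\log k)$ bits per block. Blocks of equal type are collected into groups of $t$. For fixed $k$ and $t$, only boundedly many symbols remain. These are sent verbatim, and the receiver applies $V$ to them.

It therefore suffices to prove the following.

> **(G)** For every $\eta>0$ and all large $k$, there is $t$ such that, for every type $P$ of length $k'$, a group in $(\mathcal T_P)^t$ can be simulated with $kt$ uses of $W$ and at most $\eta kt$ noiseless bits.

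A further one-time cost independent of $n$ is harmless. Letting $n\to\infty$, then $k\to\infty$, then $\eta\to0$ shows that the least required number of noiseless bits is $o(n)$.

## 5. Achievability with feedback

A *compressor of law $f$* acts on any sufficiently long bit string $w$ held by the sender. It produces an integer $J$, known to both parties, whose law given $w$ and the entire past is $f$. It leaves the sender with a string $w'$ that is $J$ bits shorter. The string $w$ must be determined by $w'$ and the receiver's view.

Running compressors in succession multiplies their laws. We need three of them.

- **Law $Z$, with one noiseless bit.** Send and delete the last bit.
- **Law $\gamma_r$, with one noiseless bit.** Announce whether the last $r$ bits equal a fresh shared uniform string. If they do, delete them.
- **Law $\lambda_P^W$, with $k$ uses of $W$ and $O(\log k)$ noiseless bits.** This is list reduction in the style of [1, 16], as follows.

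Put $k_0=\lceil k\log|\mathcal X|\rceil$. Fix a map $\{0,1\}^{k_0}\to\mathcal T_P$ whose fibres have size at most $2^{k_0+1}/|\mathcal T_P|$. Transmit the image of the last $k_0$ bits of $w$.

Through feedback the sender learns the joint type $\tau$, and announces it. Put $J=\lfloor kI(\tau)\rfloor\le k_0$. By (6), at most $2^{k_0-J+c}$ strings are consistent with the receiver's view, for a fixed integer $c=O(\log k)$. The sender writes the index of the true string in this list, sends $c$ bits of the index, and keeps the other $k_0-J$ bits in place of the original $k_0$.

**Proof of Theorem 2.** Suppose $R\,C_\alpha(V)\le C_\alpha(W)$ for all $\alpha$. By Lemma 7 and joint continuity, there are integers $d_k=o(k)$ such that
$$K_\alpha(g_P)\le\max_{P'}K_\alpha(Z^{d_k}\lambda^W_{P'})$$
for all $\alpha$ and all types $P$ of length $k'$. The maximum is over types $P'$ of length $k$.

Apply Proposition 6, with one $t$ that works for the finitely many $P$. Implement its strategy using the three compressors and shared randomness. For each $P$, this gives a compressor whose law dominates $g_P^t$. It costs $kt$ uses of $W$ and $t\cdot o(k)$ noiseless bits.

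Choose a length $H$ on which all these compressors can act. The sender keeps an $H$-bit buffer, initially all zeros. For each group, the parties do the following.

1. They compress the buffer with the compressor for that group's type, freeing $J$ bits.
2. The sender appends the $J$-bit message of Lemma 8 for that group.

After the last group, the sender transmits the buffer, at a one-time cost of $H$ bits.

The receiver knows every $J$ and works backwards. He reads off the last message, inverts the last compression, and repeats. He thereby recovers all the messages.

A group's output is determined once its message has been formed. Given the input and the past, this output has the correct law by Lemma 8. The joint output therefore has exactly the required product law. This proves (G), so $R$ is achievable.

If two rows of $W$ have disjoint supports, the $o(n)$ noiseless bits can be sent with $o(n)$ further uses of $W$. ∎

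## 6. Achievability with non-signalling assistance

Associate two channels with a lottery $f$. In both, $J\sim f$ is independent of the input.

- The *prefix channel* $E_f$ takes a bit string $w$ and outputs $(J,w_{\le J})$. The input may have any fixed length at least $\deg f$, and all choices are equivalent.
- The channel $L_f$ takes one string $w_j\in\{0,1\}^j$ for each $j\le\deg f$, and outputs $(J,w_J)$.

**Lemma 9.**

(a) $E_f\otimes E_g\succeq L_{fg}\succeq E_{fg}$.

(b) For every type $P$ of length $k$, we have $W^{\otimes k}\otimes\mathrm{id}_\Gamma\succeq E_{\lambda_P^W}$, with $\Gamma$ polynomial in $k$.

(c) If $U\succeq V_i$ for $1\le i\le N$, then $U\otimes\mathrm{id}_N$ simulates the channel $(i,a)\mapsto(i,b)$ with $b\sim V_i(\cdot|a)$.

(d) Suppose $U\succeq E_{F_i}$ for $0\le i\le N$. Let $\sigma_1,\dots,\sigma_N$ be positive integers with $\sum_i2^{-\sigma_i}\le1$. Then $U\otimes\mathrm{id}_{N+1}\succeq E_h$, where
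$$h=\sum_{i=1}^N2^{-\sigma_i}Z^{\sigma_i}F_i+\Big(1-\sum_{i=1}^N2^{-\sigma_i}\Big)F_0.\tag{7}$$
In particular, $\mathrm{id}_2\succeq E_{\gamma_r}$.

Parts (b) and (c) use the technique of completing a box on mismatched auxiliary symbols; compare [7, 17].

*Proof.* (a) The box gives the sender independent uniform strings $v,v'$ to use as channel inputs. On receiver input $(j,z,j',z')$, it outputs $j+j'$ and
$$w_{j+j'}\oplus(v_{\le j},v'_{\le j'})\oplus(z,z').$$
For fixed box inputs this string is uniform, so the box is non-signalling. When the channels are connected, the last two terms cancel. The second relation follows by taking $w_j=w_{\le j}$.

(b) Use inputs $w$ of length $k_0$. For $x\in\mathcal T_P$ and any $y$, put $b(w,x,y)=(j,w_{\le j})$, where $j=\lfloor kI(\tau)\rfloor$ and $\tau$ is the type of $(x,y)$. Let $G(\cdot|w,y)$ be its law for uniform $x$.

Define a probability distribution by $T(j,z)=2^{-j}/(k_0+1)$, for $0\le j\le k_0$ and $z\in\{0,1\}^j$. By (6), there is a polynomially bounded integer $\Gamma\ge2$ with $G(\cdot|w,y)\le\Gamma T$ for all $w$ and $y$.

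The box gives the sender a uniform pair $(x,c)\in\mathcal T_P\times\{1,\dots,\Gamma\}$. On receiver input $(y,c')$, it outputs $b(w,x,y)$ if $c'=c$. Otherwise it samples from
$$\frac{\Gamma T-G(\cdot|w,y)}{\Gamma-1}.$$
The receiver's marginal is always $T$, so the box is non-signalling. With the channels connected we have $c'=c$, and the result is $E_{\lambda_P^W}$.

(c) Let $\Pi_i$ be the given boxes, with marginals $p_i$ and $T_i$. The sender transmits $i$. On receiver input $(y,i')$, use $\Pi_i(x,b|a,y)$ if $i'=i$, and $p_i(x|a)T_{i'}(b|y)$ otherwise. Output $(i',b)$. The two marginals are always $p_i$ and $T_{i'}$.

(d) By Kraft's inequality there are prefix-free words $z_i$ of lengths $\sigma_i$. Pad the input to sufficient length, and add a shared uniform string to obtain a uniform string $v$.

If $v$ begins with $z_i$, use (c) to select $E_{F_i}$, and feed it the rest of $v$. If no $z_i$ is a prefix of $v$, select $E_{F_0}$ and feed it $v$. The receiver learns a prefix of $v$, and hence of the input. Its length has law $h$.

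For the last assertion, take $U$ trivial, $N=1$, $F_0=F_1=1$ and $\sigma_1=r$. ∎

Part (d) explains condition (II). Selecting an option with probability $2^{-\sigma}$ also conveys $\sigma$ bits. With $\rho=1-1/\alpha$, the corresponding term of $h(2^\rho)$ is
$$2^{-\sigma}2^{\rho\sigma}F(2^\rho)=2^{\rho\,[K_\alpha(F)+\sigma/(1-\alpha)]}.\tag{8}$$

**Proof of Theorem 1.** Suppose $R\,C_\mu(V)\le C_\mu(W)$ for all admissible $\mu$, and fix $\varepsilon>0$.

*Step 1: a grid of orders.* By joint continuity, there is a finite set $\mathcal G\subset[0,\infty)\setminus\{1\}$, containing $0$, with the following property. For every $\alpha\in[0,\infty]$, some $\alpha'\le\alpha$ in $\mathcal G$ satisfies
$$R\,I_\alpha(P,V)\le R\,I_{\alpha'}(P,V)+\varepsilon\qquad\text{for all }P.\tag{9}$$
Let $\mathcal G_-$ and $\mathcal G_+$ be the parts of $\mathcal G$ below and above $1$. Fix a distribution $P$ on $\mathcal A$, and put $v_\alpha=R\,I_\alpha(P,V)$.

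*Step 2: choosing input distributions.* We claim that for each $\beta\in\mathcal G_+$, there are $P_\beta$ and $s_\beta\ge0$ with
$$I_\alpha(P_\beta,W)+\frac{s_\beta}{1-\alpha}\ge v_\alpha-\varepsilon\qquad\text{for all }\alpha\in\mathcal G_-\cup\{\beta\}.\tag{10}$$
For a probability measure $\mu$ on $\mathcal G_-\cup\{\beta\}$, consider
$$\Phi(\mu;P',s)=\sum_\alpha\mu(\alpha)\Big[I_\alpha(P',W)+\frac s{1-\alpha}-v_\alpha\Big].$$
If $\sum\mu(\alpha)/(1-\alpha)>0$, its supremum over $P'$ and $s\ge0$ is infinite. Otherwise $\mu$ is admissible, and taking $s=0$ shows that the supremum is at least $C_\mu(W)-R\,C_\mu(V)\ge0$.

The function $\Phi$ is continuous, linear in $\mu$, and concave in $(P',s)$. Since $\mu$ ranges over a compact simplex, Sion's minimax theorem gives (10).

The same argument, with $s=0$ and measures of type (I), gives a distribution $P_0$ with
$$I_\alpha(P_0,W)\ge v_\alpha-\varepsilon\qquad\text{for all }\alpha\in\mathcal G_-.\tag{11}$$

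*Step 3: one lottery for all orders.* Round $P_0$ and the $P_\beta$ to types of length $k$. Let $F_0$ and $F_\beta$ be the corresponding lotteries $\lambda^W$. Put $\sigma_\beta=\lceil ks_\beta\rceil+|\mathcal G|$, so that $\sum_\beta2^{-\sigma_\beta}\le1$. Define $h$ by (7). We claim that, uniformly in $P$,
$$K_\alpha(h)\ge k(v_\alpha-\varepsilon)-o(k)\qquad\text{for all }\alpha\in\mathcal G.\tag{12}$$
This follows from Lemma 7, (8), (10) and (11), in three cases.

- If $\alpha=\beta\in\mathcal G_+$, then $\rho>0$. Bound $h(2^\rho)$ from below by its term indexed by $\beta$.
- If $0<\alpha<1$, then $\rho<0$. Each of the at most $|\mathcal G|$ terms of $h(2^\rho)$ is at most $2^{\rho[k(v_\alpha-\varepsilon)-o(k)]}$.
- If $\alpha=0$, then $K_0(h)$ is at least the minimum of $K_0(F_0)$ and the numbers $\sigma_\beta+K_0(F_\beta)$.

By (9) and monotonicity in $\alpha$, the bound (12) extends to all $\alpha\in[0,\infty]$, with $2\varepsilon$ in place of $\varepsilon$.

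*Step 4: exact simulation.* By Lemma 7, for large $k$ and every type $P$ of length $k'$, the corresponding $h$ satisfies
$$K_\alpha(g_P)\le K_\alpha(Z^{\lceil3\varepsilon k\rceil}h)\qquad\text{for all }\alpha.$$
Apply Proposition 6 with a single option. It gives $r$ such that the lottery $F=Z^{\lceil3\varepsilon k\rceil+2}\gamma_rh$ has $F^t$ stochastically dominating $g_P^t$ for all large $t$. Choose one $t$ for all types $P$.

By Lemma 9(a), (b) and (d), $k$ uses of $W$ and $3\varepsilon k+O(\log k)$ noiseless bits simulate $E_F$. By part (a), $t$ copies of $E_F$ simulate $L_{F^t}$.

For each possible $j$, the sender feeds into $L_{F^t}$ the message that Lemma 8 prescribes when $J=j$. The receiver obtains $J$ and the corresponding message, so the group is simulated exactly. This proves (G). Lemma 9(c) combines the boxes for the different announced sequences of block types into one box. Hence $R$ is achievable.

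Finally, [2] proves that $W^{\otimes n}\succeq\mathrm{id}_N$ for $N=\lfloor2^{nC_0(W)}\rfloor$. If $C_0(W)>0$, the noiseless bits therefore cost only $o(n)$ further uses of $W$. ∎

**Proof of Corollary 4.** Suppose $F$ is outside the closed convex hull. Then a linear functional involving finitely many channels $W_1,\dots,W_N$ separates it strictly from the hull. The values $C_\mu(W_i)$ are bounded, so the coefficients can be taken rational and then integral. Absorbing the constant term by means of $W_0=\mathrm{id}_2$, we obtain integers $c_i$ with
$$\sum_ic_iC_\mu(W_i)\le0<\sum_ic_iF(W_i)\qquad\text{for all admissible }\mu.$$
Put $V=\bigotimes_{c_i>0}W_i^{\otimes c_i}$ and $W=\bigotimes_{c_i<0}W_i^{\otimes|c_i|}$. By Theorem 1, rate $1$ is achievable. Thus $nF(V)\le nF(W)+o(n)$, contradicting $F(V)>F(W)$. ∎

## 7. Proof of Theorem 3

We first compute the capacities of prefix channels. For a reference $Q(j,z)=q_j2^{-j}$, the divergence $D_\alpha(E_f(\cdot|w)\|Q)$ does not depend on $w$. By Hölder's inequality, its minimum over $q$ is $K_\alpha(f)$, attained at $q_j\propto f[j]2^{\rho j}$. For $\alpha=0$, take the point mass at the least $j$ in the support.

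For uniform inputs, convexity and translation symmetry show that references of this form are optimal. Hence
$$C_\mu(E_f)=K_\mu(f):=\sum_\alpha\mu(\alpha)K_\alpha(f).$$

Now let $W$ be the sum of $E_{f_1},\dots,E_{f_N}$: the sender chooses one of these channels, and the receiver learns which. Using the uniform mixture of the optimal references in (2) gives
$$\max_iK_\mu(f_i)\le C_\mu(W)\le\max_iK_\mu(f_i)+\log N.\tag{13}$$
For $N\ge2$, this $W$ has two rows with disjoint supports.

**(a)** Take $f_i=1-2^{-i}+2^{-i}Z^{4^i}$ for $1\le i\le N$, and take $V=E_{f_1\cdots f_N}$.

For $z\ge1$, write $z^{4^i}=1+d$ and $p=2^{-i}$. Then
$$f_{i+1}(z)\ge1+2pd+3pd^2\ge f_i(z)^2.$$
Therefore $\sum_i\kappa_\rho(f_i)\le2\max_i\kappa_\rho(f_i)$ for $\rho>0$.

For $\rho=-\theta<0$, put $a_i=\min(2^i,2^{-i}/\theta)$. We have $x\le-\log(1-x)\le2x$ on $[0,\frac12]$, and $\frac12\min(y,1)\le1-2^{-y}\le\min(y,1)$ for $y\ge0$. These give
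$$a_i/2\le\kappa_{-\theta}(f_i)\le2a_i.$$
Summing two geometric series gives $\sum_ia_i\le4\max_ia_i$. It follows that $C_\alpha(V)\le16\,C_\alpha(W)$ for all $\alpha$, and so $R_{\rm FB}\ge1/16$.

At $\theta=4^{-j}$, which corresponds to $\alpha_j=(1+4^{-j})^{-1}<1$, we have $a_i=2^{j-|i-j|}$. Hence, for every $i$,
$$\tfrac12\le\sum_{j=1}^N2^{-j}K_{\alpha_j}(f_i)\le6.$$
Take $\mu$ proportional to $\sum_j2^{-j}\delta_{\alpha_j}$. By (13),
$$R_{\rm NS}\le\frac{12+2\log N}{N},$$
which tends to zero as $N\to\infty$.

**(b)** Let $W$ be the sum of $E_{Z^k}$ and $E_f$, and let $V=E_g$, where
$$f=1-2^{-k}+2^{-k}Z^{4k},\qquad g=(1-2^{-k})Z^k+2^{-k}Z^{4k}.$$
For $\rho\le\frac14$ we have $\kappa_\rho(g)\le\kappa_{1/4}(g)\le k+4$. For $\rho\ge\frac14$, the inequality $g(z)\le z^k+f(z)$ gives $\kappa_\rho(g)\le\max(k,\kappa_\rho(f))+4$. Thus every point mass and every measure of type (I) satisfies
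$$\frac{C_\mu(W)}{C_\mu(V)}\ge\frac{k}{k+4}.$$

The measure $\mu=(\delta_0+\delta_2)/2$ is of type (II). It gives $C_\mu(V)\ge3k/2$ and $C_\mu(W)\le k+2$. Hence $R_{\rm NS}\le(2k+4)/(3k)$, which is less than $k/(k+4)$ for large $k$. ∎

## References

1. C. E. Shannon, *The zero error capacity of a noisy channel*, IRE Trans. Inf. Theory 2 (1956).
2. T. Cubitt, D. Leung, W. Matthews, A. Winter, *Zero-error channel capacity and simulation assisted by non-local correlations*, IEEE Trans. Inf. Theory 57 (2011).
3. R. Duan, A. Winter, *No-signalling assisted zero-error capacity of quantum channels and an information theoretic interpretation of the Lovász number*, arXiv:1409.3426.
4. F. Haddadpour, M. H. Yassaee, S. Beigi, A. Gohari, M. R. Aref, *Simulation of a channel with another channel*, arXiv:1305.5901.
5. A. Oufkir, Y. Yao, M. Berta, *Strong converse exponent of channel interconversion*, arXiv:2509.15200.
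6. T. Shariat, M. Hoogsteder-Riera, M. Tomamichel, *Monotonicity of the Rényi channel capacity under non-signaling assisted channel simulation*, arXiv:2609.34213.
7. A. Oufkir, M. Berta, *Channel dichotomies*, arXiv:2610.41858.
8. X. Mu, L. Pomatto, P. Strack, O. Tamuz, *From Blackwell dominance in large samples to Rényi divergences and back again*, Econometrica 89 (2021).
9. T. Fritz, *Abstract Vergleichsstellensätze for preordered semifields and semirings II*, arXiv:2112.05949.
10. T. van Erven, P. Harremoës, *Rényi divergence and Kullback–Leibler divergence*, IEEE Trans. Inf. Theory 60 (2014).
11. I. Csiszár, *Generalized cutoff rates and Rényi's information measures*, IEEE Trans. Inf. Theory 41 (1995).
12. B. Nakiboğlu, *The Augustin capacity and center*, Probl. Inf. Transm. 55 (2019).
13. T. Fritz, *The asymptotic comparison of random walks on topological abelian groups*, arXiv:2004.13655.
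14. I. Csiszár, J. Körner, *Information Theory: Coding Theorems for Discrete Memoryless Systems*, 2nd ed., Cambridge University Press, 2011.
15. C. Bennett, P. Shor, J. Smolin, A. Thapliyal, *Entanglement-assisted capacity of a quantum channel and the reverse Shannon theorem*, IEEE Trans. Inf. Theory 48 (2002).
16. R. Ahlswede, *Channels with arbitrarily varying channel probability functions in the presence of noiseless feedback*, Z. Wahrsch. Verw. Gebiete 25 (1973).
17. M. Cao, N. Ramakrishnan, M. Berta, M. Tomamichel, *Channel simulation: finite blocklengths and broadcast channels*, arXiv:2212.11666.
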